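# A direct proof of the Lerman–Tokieda theorem on relative normal modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman and Tokieda proved that, near a relative equilibrium whose momentum has a torus as its stabilizer, relative periodic orbits on the symplectic slice lift to relative periodic orbits of the full system. We prove this theorem using only the implicit function theorem and Darboux's lemma at a fixed point. We fix just those components of the moment map that are independent at the relative equilibrium. Their level set is smooth, and one splitting of the Hamiltonian vector field on it gives an explicit formula for the lift. No symplectic cross-section, normal form along an orbit, or reduced space is needed.

## 1. The theorem

Let a Lie group $G$ act symplectically on $(M,\omega)$ with equivariant moment map $\Phi:M\to\mathfrak g^*$, and let $h\in C^\infty(M)^G$. For $\eta\in\mathfrak g$, write $\Phi^\eta=\langle\Phi,\eta\rangle$ and let $\eta\cdot y$ be the generating vector field at $y$. Our conventions are
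$$
dh=\omega(X_h,\,\cdot\,),\qquad d\Phi^\eta(y)=\omega(\eta\cdot y,\,\cdot\,).
$$
Let a superscript $\omega$ denote the symplectic orthogonal. Since $h$ is invariant, these formulas give
$$
X_h(y)\in(\mathfrak g\cdot y)^\omega=\ker d\Phi(y). \tag{1}
$$

A trajectory $z(t)$ of $h$ is a *$G$-relative periodic orbit* with period $\tau>0$ if $z(\tau)\in G\cdot z(0)$. A point $x$ lies on a *relative equilibrium* if $X_h(x)=\xi\cdot x$ for some $\xi\in\mathfrak g$, called a *velocity*. Fix such $x$ and $\xi$, and put
$$
\mu=\Phi(x),\qquad K=G_x,\qquad f=h-\Phi^\xi .
$$
Then $df(x)=0$.

By equivariance, $K\subset G_\mu$, and $\eta\cdot x\in\ker d\Phi(x)$ if and only if $\eta\in\mathfrak g_\mu$. So (1) shows that $\xi\in\mathfrak g_\mu$, and that the null space of $\omega$ on $\ker d\Phi(x)$ is $\mathfrak g_\mu\cdot x$.

The *symplectic slice* is the symplectic vector space $V=\ker d\Phi(x)/\mathfrak g_\mu\cdot x$. The linear action of $K$ on $V$ is Hamiltonian, with moment map $\langle J(v),\kappa\rangle=\frac12\omega(\kappa\cdot v,v)$. In all that follows $K$ is compact, so we can identify $V$ with a $K$-invariant complement:
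$$
\ker d\Phi(x)=V\oplus\mathfrak g_\mu\cdot x. \tag{2}
$$
Balls in $V$ are open, centred at $0$, and taken in a $K$-invariant Euclidean norm.

**Theorem** (Lerman–Tokieda [LT, Theorem 1]). *Suppose that $G_\mu$ is a torus. Then there are a ball $B\subset V$, a $K$-equivariant symplectic embedding $\sigma:B\to M$ with $\sigma(0)=x$, and a Hamiltonian $h_V\in C^\infty(V)^K$ equal to $f\circ\sigma$ on $B$, such that:*

1. *$dh_V(0)=0$.*
2. *$d^2h_V(0)=d^2(h-\Phi^\xi)(x)|_V$.*
3. *Every trajectory $v(t)$ of $h_V$ in $B$ lifts to a trajectory $z(t)=g(t)\cdot\sigma(v(t))$ of $h$, with $g(t)\in G_\mu$. If $v$ is a $K$-relative periodic orbit, then the curves $a\cdot z$, for $a\in G$, form a family of $G$-relative periodic orbits with the same period. If $v$ is not a relative equilibrium, neither is $z$.*

This is the full statement of [LT], with $V$ and $h_V$ having the meaning specified there and with an arbitrary velocity $\xi$. We have added the last sentence, so that the theorem holds whether or not relative equilibria are counted as relative periodic orbits. We do not assume that $G$ is compact or connected, or that it acts properly.

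## 2. Earlier proofs and what is new

**The original proof.** The proof in [LT] has three stages.

- The Guillemin–Sternberg cross-section theorem replaces $G$ by the torus $G_\mu$.
- The equivariant isotropic embedding theorem identifies a neighbourhood of the orbit of $x$ with an open set in a model $(T^*L\times V)/\Gamma$, where $L$ is a subtorus and $\Gamma$ is finite.
- Relative periodic orbits are transferred by identifying two singular reduced systems.

**Later approaches.** The theorem can also be deduced from the *reconstruction* or *bundle equations* of Ortega and Ratiu [OR, §3] and of Roberts, Wulff and Lamb [RWL]; see [O] for further results on relative normal modes. To obtain these equations, one first establishes the Marle–Guillemin–Sternberg normal form [Ma, GS] and then computes $X_h$ in it.

For proper actions, Lerman [L] and Ginzburg and Lerman [GL] remove the torus hypothesis, but they lift only orbits in $J^{-1}(0)$. They use the same normal form together with singular reduction. Lamas and Zhao [LZ] work directly on a slice in a momentum level by means of Dirac brackets. They assume that the level is smooth and that the vector field is tangent to the slice.

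**What is new.** The contribution of this note is the proof. Every earlier route to the theorem that I know constructs a symplectic model of a neighbourhood of a group orbit. Here the cross-section, the model and the singular quotients are all replaced by one regular level set, which is invariant under both $G_\mu$ and the flow. Section 4 shows that the same argument also gives the lifting theorem of [GL].

The ingredients are classical. Separating the independent components of $\Phi$ from the others is the Lyapunov–Schmidt step that Arms, Marsden and Moncrief [AMM] used to study the singularities of momentum levels. Splitting an equivariant vector field into a part along a slice and a drift along the orbits is due to Field [F] and Krupa [K]. The orthogonality in (3) below is the one underlying regular reduction [MW].

The only symplectic result needed is Darboux's lemma in a linear representation. Its standard short proof is included in the Appendix.

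**Darboux's lemma.** *Let a compact group $K$ act linearly on $V$. Let $\omega_1$ be a closed invariant $2$-form near $0$ whose value $\omega_0$ at $0$ is nondegenerate. Then $\psi^*\omega_1$ is the constant form $\omega_0$ for some equivariant local diffeomorphism $\psi$ with $\psi(0)=0$ and $d\psi(0)=\mathrm{id}$.*

Some such statement is unavoidable: when $G$ is a torus fixing $x$, the map $\sigma$ in the theorem is an equivariant Darboux chart.

## 3. Proof of the theorem

**Step 1: a smooth level set.** The torus $G_\mu$ is compact and fixes $\mathfrak k\subset\mathfrak g_\mu$. So there is a $G_\mu$-invariant splitting $\mathfrak g=\mathfrak k\oplus\mathfrak m$. Define
$$
N=\{\,y\in M:\ \Phi(y)|_{\mathfrak m}=\mu|_{\mathfrak m}\ \text{ and }\ \mathfrak m\cap\mathfrak g_y=0\,\}.
$$
This set contains $x$. It is $G_\mu$-invariant, because $G_\mu$ preserves $\mu$ and $\mathfrak m$. The second condition is open, and it says that the map $y\mapsto\Phi(y)|_{\mathfrak m}\in\mathfrak m^*$ is a submersion at $y$. Hence $N$ is a submanifold, with
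$$
T_yN=(\mathfrak m\cdot y)^\omega. \tag{3}
$$
By (1), $X_h$ is tangent to $N$. Since $\xi\in\mathfrak g_\mu$, so is $X_f$.

**Step 2: a transversal in $N$.** Put $\mathfrak l=\mathfrak m\cap\mathfrak g_\mu$, so that $\mathfrak g_\mu=\mathfrak k\oplus\mathfrak l$. Since $\mathfrak k\cdot x=0$, equations (1)–(3) give
$$
T_xN=\ker d\Phi(x)=V\oplus\mathfrak l\cdot x .
$$
The exponential map at $x$ of a $K$-invariant Riemannian metric on $N$ embeds a small ball of $V$ equivariantly in $N$. Apply Darboux's lemma to the pullback of $\omega$, and precompose the embedding with the resulting $\psi$. This gives an equivariant symplectic embedding $\sigma:B\to M$ with image $\Sigma\subset N$, such that $\sigma(0)=x$ and $d\sigma(0)$ is the inclusion of $V$.

The spaces $T_y\Sigma$ and $\mathfrak l\cdot y$ form subbundles of $TN|_\Sigma$ that are complementary at $x$. After shrinking $B$,
$$
T_yN=T_y\Sigma\oplus\mathfrak l\cdot y\qquad\text{for all }y\in\Sigma. \tag{4}
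$$
The function $f$ is $G_\mu$-invariant because $G_\mu$ is abelian, so $f\circ\sigma$ is $K$-invariant. Shrink $B$ once more and extend $f\circ\sigma$ to $h_V\in C^\infty(V)^K$ using a radial cutoff. Since $df(x)=0$, the chain rule gives assertions 1 and 2.

**Step 3: the lift.** Using (4), write
$$
X_f(y)=Y(y)+\lambda(y)\cdot y\qquad(y\in\Sigma),
$$
where $Y$ is a vector field on $\Sigma$ and $\lambda:\Sigma\to\mathfrak l$ is smooth. Since $\mathfrak l\subset\mathfrak m$, equation (3) shows that $\lambda(y)\cdot y$ is $\omega$-orthogonal to $T_y\Sigma$. Therefore
$$
\omega(Y,w)=\omega(X_f,w)=df(w)\qquad\text{for all }w\in T\Sigma.
$$
That is, $Y$ is the Hamiltonian vector field of $f|_\Sigma$.

So if $v(t)$ is a trajectory of $h_V$ in $B$, then $y(t)=\sigma(v(t))$ satisfies $\dot y=Y(y)$. Put
$$
g(t)=\exp\Big(t\xi+\int_0^t\lambda(y(s))\,ds\Big),\qquad z(t)=g(t)\cdot y(t). \tag{5}
$$
As $G_\mu$ is abelian, $g^{-1}\dot g=\xi+\lambda(y)$. As $X_h$ is $G$-invariant,
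$$
\dot z=g_*\big(Y(y)+\lambda(y)\cdot y+\xi\cdot y\big)=g_*X_h(y)=X_h(z).
$$
Thus $z$ is a trajectory of $h$. If $v(\tau)=k\cdot v(0)$ with $k\in K$, then $z(\tau)=g(\tau)k\cdot z(0)$. Hence $z$ and all its $G$-translates are relative periodic orbits with period $\tau$.

Finally, suppose that $z$ is a relative equilibrium. At $y=y(0)$ we then have $Y(y)=\kappa\cdot y+\eta\cdot y$ with $\kappa\in\mathfrak k$ and $\eta\in\mathfrak m$. The vector $\eta\cdot y=Y(y)-\kappa\cdot y$ is tangent to the symplectic manifold $\Sigma$, and by (3) it is $\omega$-orthogonal to $\Sigma$. So it vanishes, and $v$ is a relative equilibrium. ∎

## 4. Consequences of the proof

Nothing in this section is needed for the theorem.

### Relative normal modes

Weinstein's theorem [W2] concerns a Hamiltonian $H$ on a symplectic vector space $V$ with $dH(0)=0$ and $d^2H(0)$ positive definite. It states that, for any neighbourhood of $0$ and all sufficiently small $\varepsilon>0$, the level $\{H=H(0)+\varepsilon\}$ carries at least $\frac12\dim V$ periodic orbits in that neighbourhood.

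**Corollary** [LT]. *Suppose that $G_\mu$ is a torus, $V\neq0$, and $d^2f(x)|_V$ is positive definite. Then for every small $\varepsilon>0$ the level $\{f=f(x)+\varepsilon\}$ carries families of relative periodic orbits of $h$.*

*Proof.* Apply Weinstein's theorem to $h_V$ and $B$, and lift the periodic orbits by (5). Since $f$ is $G_\mu$-invariant, $f(a\cdot z(t))=h_V(v(t))=f(x)+\varepsilon$ for all $a\in G_\mu$. ∎

Here "relative periodic" has the meaning given in Section 1, which allows relative equilibria.

### Arbitrary momentum

Now drop the hypothesis on $G_\mu$, and assume only that $K$ is compact. Choose a velocity $\xi$ fixed by $K$, for instance by averaging any velocity over $K$. Choose a $K$-invariant splitting $\mathfrak g=\mathfrak k\oplus\mathfrak m$, and put $\mathfrak l=\mathfrak m\cap\mathfrak g_\mu$. Regard $J(v)\in\mathfrak k^*$ as an element of $\mathfrak g^*$ that vanishes on $\mathfrak m$.

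**Proposition.** *In this setting the theorem remains true, provided that assertion 3 is restricted to trajectories along which $J(v)$ vanishes on $[\mathfrak l,\mathfrak m]$. Moreover, $\Phi\circ\sigma=\mu+J$.*

*Proof.* The constructions of $N$, $\sigma$ and $h_V$ need only $K$-invariance. As before, (3) and assertions 1 and 2 hold, and $X_h$ is tangent to $N$. Shrink $B$ so that $T_y\Sigma\cap\mathfrak l\cdot y=0$ for all $y\in\Sigma$.

For $\kappa\in\mathfrak k$, the functions $\Phi^\kappa\circ\sigma$ and $\langle J,\kappa\rangle$ generate the same vector field on $B$, so they differ by the constant $\langle\mu,\kappa\rangle$. Together with $\Sigma\subset N$, this gives $\Phi\circ\sigma=\mu+J$.

For $y=\sigma(v)$, $\zeta\in\mathfrak l$ and $\eta\in\mathfrak m$, equivariance now gives
$$
d\Phi^\eta(\zeta\cdot y)=-\langle\Phi(y),[\zeta,\eta]\rangle=-\langle J(v),[\zeta,\eta]\rangle .
$$
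So along the trajectories in question, $\mathfrak l\cdot y\subset T_yN$. Along them, therefore, $X_f(y)\in T_yN$ because $\xi\in\mathfrak k\oplus\mathfrak l$, and (4) holds by counting dimensions. Step 3 now applies, with $g(t)\in G_\mu$ defined as the solution of $g^{-1}\dot g=\xi+\lambda(y(t))$ with $g(0)=1$. ∎

Trajectories in $J^{-1}(0)$ always satisfy the condition. Their lifts lie in $\Phi^{-1}(\mu)$ and satisfy $h(z)-h(x)=h_V(v)-h_V(0)$. This is the lifting statement of [GL, Theorem 3].

If $\mathfrak m$ can be chosen $G_\mu$-invariant, then every trajectory satisfies the condition. Lerman observed in a footnote in [L, §1] that a splitting hypothesis of this kind can replace the torus hypothesis.

## Appendix: proof of Darboux's lemma

This is the argument of Moser and Weinstein [Mo, W1]. Put $\beta=\omega_1-\omega_0$. Its radial primitive
$$
\alpha_v=\int_0^1 s\,\beta_{sv}(v,\cdot)\,ds
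$$
is $K$-invariant and satisfies $d\alpha=\beta$. It is $O(|v|^2)$ because $\beta$ vanishes at $0$.

On a small ball, the forms $\omega_t=\omega_0+t\beta$ are nondegenerate for $0\le t\le1$. Define $Z_t$ by $\omega_t(Z_t,\cdot)=-\alpha$. This vector field is invariant and $O(|v|^2)$. So its flow $\psi_t$ exists near $0$ for $0\le t\le1$, is equivariant, fixes $0$, and has $d\psi_t(0)=\mathrm{id}$. By Cartan's formula,
$$
\tfrac{d}{dt}\,\psi_t^*\omega_t=\psi_t^*(\beta-d\alpha)=0 .
$$
Take $\psi=\psi_1$. ∎
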